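\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Stability of 2D Buckley--Leverett wave]{Nonlinear asymptotic stability of non-self-similar Buckley--Leverett wave for two-dimensional flow in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Buckley--Leverett system $s_t+\dv(f(s)v)=0$, $v=-\lambda(s)\nabla p$, $\dv v=0$, without capillarity or any other regularization. Water is injected through a point well and is initially separated from the oil by a closed curve. Under two explicit conditions on $f$ and $\lambda$, we prove that every smooth curve close to a circle generates a global entropy solution, made of a curved shock and an attached non-self-similar rarefaction wave. This solution converges to the radial Buckley--Leverett wave at an algebraic rate. Up to the borderline cases, both the conditions and the rate are optimal for the linearized problem. For quadratic relative permeabilities the result covers all oil--water viscosity ratios below $3$, including the ratios between $1$ and $3$ for which the sharp interface model is ill-posed.

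The main difficulty is that the velocity depends on the wave nonlocally, so that no comparison principle is available. We use the level curves of the saturation as coordinates. The wave then becomes planar, and the initial curve becomes a source term of size about $1/t$. A weighted energy estimate separates the stabilizing and the destabilizing variations of the mobility.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper concerns the global existence and the large time behavior of discontinuous solutions to the 2D Buckley--Leverett system
\begin{equation}\label{eq}
s_t+\dv\big(f(s)v\big)=0,\qquad v=-\lambda(s)\nabla p,\qquad \dv v=0,\qquad x\in\R^2\setminus\{0\}.
\end{equation}
Here $s$ is the water saturation in a horizontal reservoir, $v$ the total velocity, $p$ the pressure, $f$ the fractional flow and $\lambda$ the total mobility. A well at the origin injects at a constant rate, which we express by
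\begin{equation}\label{well}
v(t)-v^R\in L^2(\R^2),\qquad v^R(x):=\frac{x}{2|x|^2}.
\end{equation}
Let $\xi\in\T=\R/2\pi\mathbb Z$ be the polar angle. The initial data consist of two constants $s_->s_+$ separated by a curve,
\begin{equation}\label{data}
s(0,x)=\begin{cases}s_-,&|x|^2<1+\varphi(\xi),\\ s_+,&|x|^2>1+\varphi(\xi).\end{cases}
\end{equation}
An entropy solution is a bounded weak solution such that $\Theta(s)_t+\dv(\Psi(s)v)\le0$ away from the well, for all smooth convex $\Theta$ and $\Psi'=\Theta'f'$.

We assume that $f$ and $\lambda>0$ are smooth on $[s_+,s_-]$. We also assume, as holds for the usual S-shaped flux, that there is $s_*\in(s_+,s_-)$ with
\begin{equation}\label{Hf}
\begin{gathered}
c_*:=f'(s_*)=\frac{f(s_*)-f(s_+)}{s_*-s_+}\ge\frac{f(s)-f(s_+)}{s-s_+}\quad\text{for }s_+<s<s_*,\\
f''<0\ \text{ on }[s_*,s_-],\qquad c_-:=f'(s_-)\ge0 .
\end{gathered}
\end{equation}
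Put $I=[c_-,c_*]$ and let $S:I\to[s_*,s_-]$ be the inverse of $f'$. Extend $S$ by $s_-$ to the left of $I$ and by $s_+$ to the right. The natural candidate for the large time limit is the radial form of the solution of Buckley and Leverett \cite{BL},
\begin{equation}\label{sR}
s^R(t,x)=S\big(|x|^2/t\big),\qquad v=v^R .
\end{equation}
It is a shock from $s_*$ to $s_+$ with a rarefaction wave attached behind it.

The linear stability of this wave is a classical subject. Saffman and Taylor \cite{ST} showed that a sharp interface is unstable when the displacing fluid is the more mobile one. Hagoort \cite{Ha} and Chorin \cite{Ch} found that for the Buckley--Leverett wave the relevant mobilities are those on the two sides of the shock. Further linear analyses are due to Yortsos \cite{Yo} for radial flow and to King and Dunayevsky \cite{KD}.

Much less is known about the nonlinear system, whose well-posedness in several dimensions is open in general. Schroll and Tveito \cite{SchT} obtained local solutions for smooth data, and Luckhaus and Plotnikov \cite{LP} studied generalized solutions. Chemetov and Neves \cite{CN} solved a model with a regularized Darcy law. A single shock between constant states leads to the Muskat problem. For it, global existence with small data in the stable case and ill-posedness in the unstable case are proved in \cite{SCH}. Recently Castro, Faraco and Gebhard \cite{CFG} constructed a rarefaction wave issuing from a curved interface for Otto's related model \cite{Ot}. Their result is local in time, for analytic curves and equal mobilities, and they list non-analytic curves and different mobilities among the open questions. For different mobilities, Luna-Velasco and Mengual \cite{LM} constructed local mixing solutions of the Muskat problem. In 1D, the stability of a shock with an attached rarefaction wave is studied for viscous scalar laws in \cite{KKS}. To our knowledge, neither the existence nor the nonlinear stability of a genuinely two-dimensional shock--rarefaction wave has been proved for \eqref{eq} with non-constant $\lambda$. Our purpose is to prove both, globally in time, under the conditions
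\begin{equation}\label{H}
\lambda(s_*)<\lambda(s_+),\qquad (\lambda f')'<0\ \text{ on }[s_*,s_-].
\end{equation}
The first condition is Hagoort's. The second is equivalent to
\begin{equation}\label{theta}
\theta:=\max\Big\{0,\ \max_{[s_*,s_-]}\frac{\lambda'f'}{\lambda|f''|}\Big\}<1 .
\end{equation}

Our starting point is the work of Huang, Qiu, Wang and Yang \cite{HQWY} on the 2D viscous Burgers equation. They observed that a bounded change of the initial curve changes a non-self-similar rarefaction wave only by $O(1/t)$. They also took the level curves of the wave as coordinate lines, which makes the wave planar and moves the geometry into the coefficients. If $\lambda$ is constant, the same picture holds here, since $v=v^R$ and $s=S\big((|x|^2-1-\varphi(\xi))/t\big)$. For general $\lambda$ we therefore look for a solution which equals $S(c)$ on the curve
\begin{equation}\label{ansatz}
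|x|^2=1+\varphi(\xi)+ct\big(1+u(t,\xi,c)\big),\qquad c\in I,
\end{equation}
and equals $s_-$ inside and $s_+$ outside this family of curves. We call such a function $s$ a \emph{wave} if $u$ is $C^1$ for $t>0$ and bounded as $t\to0$, and the right-hand side of \eqref{ansatz} has a positive $c$-derivative. In contrast to \cite{HQWY}, the coordinates are now unknown and there is no comparison principle. Three difficulties arise.

First, the velocity created by the shock is one derivative less regular than the shock, and it transports all the other level curves. By the first condition in \eqref{H}, the equation of the shock is parabolic, and the resulting gain of regularity is exactly what the other curves need.

Second, the wave has width of order $t$ near $t=0$. On larger scales it looks like a sharp interface between $s_-$ and $s_+$, which may be unstable in the sense of \cite{ST}. We show that errors grow at most by a fixed factor when the time doubles, and we start from an approximate solution of sufficiently high order. This way of treating a singular initial time goes back to Alinhac \cite{Al}. Level curves were used for a nonlocal rarefaction wave in \cite{CFG}.

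Third, in the standard models $\lambda'>0$ on $[s_*,s_-]$, so that displacements of the level curves grow. We split the derivative of $1/\lambda$ across the wave into two positive measures and use their sum as a weight. The cross terms cancel, and the growth is essentially at most $t^{\theta}$. Since the spreading of the wave contributes a factor $1/t$, a time-weighted energy estimate closes when $\theta<1$. Our main result is the following.

\begin{Thm}\label{mt}
Assume \eqref{Hf} and \eqref{H}. There is an integer $k_0$ such that for every integer $k\ge k_0$ and every $0<\beta<1-\theta$ there are $m\in\mathbb N$ and $\eps_0,\eps_*,C>0$ with the following property. If $\varphi\in C^\infty(\T)$ and $\|\varphi\|_{C^m}\le\eps_0$, then \eqref{eq}--\eqref{data} has a global entropy solution. It is a wave \eqref{ansatz} with
\begin{equation}\label{class}
u\in C\big((0,\infty);H^k(\T\times I)\big),\qquad \sup_{0<t\le1}\|u(t)\|_{H^k}\le\eps_*,
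\end{equation}
it is the only wave solution satisfying \eqref{class}, and
\begin{equation}\label{rate}
\|u(t)\|_{L^\infty}+\big\||x|\,(v(t)-v^R)\big\|_{L^\infty}\le C\|\varphi\|_{C^m}(1+t)^{-\beta},\qquad t>0 .
\end{equation}
In particular, for $t\ge1$ the shock lies in the annulus $\big||x|^2/t-c_*\big|\le Ct^{-\beta}$, and $|s-s^R|\le Ct^{-\beta}$ outside this annulus.
\end{Thm}

\begin{Rem}
In the standard model with oil--water viscosity ratio $M$, one has $s_+=0$, $s_-=1$, $\lambda=Ms^2+(1-s)^2$ and $f=Ms^2/\lambda$. Then
\[
s_*=(1+M)^{-1/2},\qquad \lambda(s_*)=2(1-s_*),\qquad (\lambda f')'=2M\,\frac{(1-s)^2-Ms^2}{\lambda^2}.
\]
On $[s_*,1]$ we have $(\lambda f')'<0$ and $\lambda'>0$, hence $f''<0$. So \eqref{Hf} always holds, and \eqref{H} holds exactly when $M<3$, which is the classical threshold of linear stability. The Saffman--Taylor threshold for a sharp interface is $M=1$.
\end{Rem}

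\begin{Rem}
Apart from the borderline cases, \eqref{H} and the rate are optimal for the linearized problem. Let $\rho=1/\lambda(S(c))$, regarded as a function of $\eta=\frac12\log c$. In the notation of Section 2, the linearization at \eqref{sR} is $tu_t+u=\frac12(\K u)_2$. It has a solution $t^{\mu_n-1}\psi(\eta)\cos n\xi$ whenever
\[
\mu_n:=\sup_{0\ne\psi\in H^1(\R)}\frac{n^2\int\psi^2\,d\rho}{2\int\rho\,(\psi'^2+n^2\psi^2)\,d\eta}
\]
is positive, because the numerator is weakly continuous and the supremum is then attained. Suppose $\lambda(s_*)<\lambda(s_+)$ and $\theta>0$. Then $d\rho\le2\theta\rho\,d\eta$, and test functions concentrated near the maximum in \eqref{theta} give $\mu_n\to\theta$. Hence the exponent $1-\theta$ cannot be improved, and there are growing modes if $\theta>1$. If $\lambda(s_*)>\lambda(s_+)$, the test function $e^{-n|\eta-\frac12\log c_*|}$ shows that $\mu_n$ grows at least linearly in $n$.
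\end{Rem}

\begin{Rem}
We do not prove uniqueness among all entropy solutions, nor nonlinear instability when \eqref{H} fails, and we do not treat curves far from a circle.
\end{Rem}

In Section 2 we straighten the wave, prove two linear estimates, and state how the velocity depends on the level curves. In Section 3 we construct the wave near $t=0$, derive the decay estimates and prove Theorem \ref{mt}. The estimates of the velocity are proved in the Appendix.

\section{The reformulation of problem and preliminaries}

\subsection{The reformulation of problem}
Write $x=e^z(\cos\xi,\sin\xi)$, and let $V_1,V_2$ be the angular and radial components of $2|x|v$. On the cylinder $\Omega=\T\times\R$ with variables $(\xi,z)$, the problem \eqref{eq}--\eqref{well} reads
\begin{equation}\label{cyl}
2e^{2z}s_t+\dv(f(s)V)=0,\quad \dv V=0,\quad \curl\big(V/\lambda(s)\big)=0,\quad V-e_2\in L^2(\Omega),
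\end{equation}
where $\curl U=\partial_1U_2-\partial_2U_1$. A wave is constant near both ends of $\Omega$, so the Lax--Milgram lemma for the stream function determines $V$ uniquely from $s(t)$. The circulation of $V/\lambda$ around $\Omega$ vanishes because $V_1\in L^2$, so the pressure is single-valued.

The curve \eqref{ansatz} is $z=\eta+y$, where
\begin{equation}\label{y}
\eta=\tfrac12\log(1+ct),\qquad y=\tfrac12\log\big(1+(1-\chi)\varphi+\chi u\big),\qquad \chi=\frac{ct}{1+ct}=1-e^{-2\eta}.
\end{equation}
Let $q[u]=V_2-y_\xi V_1$ be the flux through this curve. In the rarefaction region, the first equation of \eqref{cyl} is equivalent to $\partial_te^{2(\eta+y)}=cq$, that is, to
\begin{equation}\label{main}
tu_t+u=q[u]-1 .
\end{equation}
Time derivatives are always taken at fixed $(\xi,c)$.

Conversely, a wave which satisfies \eqref{main} and $q>0$ is an entropy solution. It is a classical solution away from the curves $c=c_-$ and $c=c_*$, and it is continuous across the first one. The second one moves with normal speed $c_*\,v\cdot\nu$, where $\nu$ is its outer normal and $v\cdot\nu>0$ is continuous across it. Thus \eqref{Hf} gives the Rankine--Hugoniot and Oleinik conditions. The data \eqref{data} are attained in $L^1$, since $tu\to0$.

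For fixed $t$ we also regard functions of $(\xi,c)\in\T\times I$ as functions of $(\xi,\eta)$ in a strip $\T\times[\eta_-,\eta_*]$. We have
\begin{equation}\label{deta}
\partial_\eta=2(c+1/t)\,\partial_c,\qquad dc=2(c+1/t)\,d\eta .
\end{equation}
Put $\ell=\min\{t,1\}$. The width of the strip is at least $C^{-1}\ell$, and at most $C\log(1+t)$. Let $\gamma=\frac12\log(1+\varphi)$, so that
\begin{equation}\label{ygamma}
y-\gamma=\tfrac12\log\Big(1+\chi\,\frac{u-\varphi}{1+\varphi}\Big).
\end{equation}
Extend $y-\gamma$ to $\Omega$ by even reflection in both edges of the strip, followed by a cutoff at a distance which is a fixed small multiple of $\ell$. Adding $\gamma$, we obtain a continuous extension $Y$ of $y$. In all that follows $\nabla Y$ is small, so $(\xi,\eta)\mapsto(\xi,\eta+Y)$ is a bi-Lipschitz map of $\Omega$. From now on $V$ denotes the velocity composed with this map, and $W=W[u]:=V-e_2$.

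In the new coordinates the wave is planar, and $\rho:=1/\lambda(s)$ is a function of $(t,\eta)$ that does not depend on $u$ or $\varphi$. It is constant on each side of the strip and continuous at $\eta_-$. At $\eta_*$ it jumps from $\rho_*=1/\lambda(s_*)$ to $\rho_+=1/\lambda(s_+)$. By \eqref{H} and \eqref{theta},
\begin{equation}\label{rho}
a:=\frac{\rho_*-\rho_+}{\rho_*+\rho_+}>0,\qquad c\rho_c\le\theta\rho\ \text{ on }I .
\end{equation}
We write $\rho_\eta$ for the classical derivative and $d\rho$ for the distributional one. The equations for $V$ become
\begin{equation}\label{PQ}
\begin{gathered}
\dv P=0,\qquad\curl Q=0\qquad\text{in }\mathcal D'(\Omega),\\
P=\big((1+Y_\eta)V_1,\ V_2-Y_\xi V_1\big),\qquad Q=\rho\,\big(V_1+Y_\xi V_2,\ (1+Y_\eta)V_2\big).
\end{gathered}
\end{equation}
Let $\{Y,g\}=Y_\xi g_\eta-Y_\eta g_\xi$, and let $[\cdot]$ denote a jump in the direction of increasing $\eta$. For piecewise smooth fields, \eqref{PQ} means that
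\begin{align}
&\dv W=\{Y,W_1\},\quad \curl(\rho W)=\rho_\eta Y_\xi+\{Y,\rho W_2\}&&\text{for }\eta\ne\eta_-,\eta_*,\label{W}\\
&[W_2]=y_\xi[W_1],\quad[\rho W_1]=(\rho_*-\rho_+)y_\xi-y_\xi[\rho W_2]&&\text{for }\eta=\eta_*,\label{jump}
\end{align}
and that $W$ is continuous at $\eta=\eta_-$.

\subsection{Preliminary lemmas}
We use Sobolev norms in the dilated variables $(\xi/\ell,\eta/\ell)$. In these variables, $\|\cdot\|_j$ is the $H^j$ norm on the strip. For a function on $\Omega$, it is the piecewise $H^j$ norm on the strip and the two half-cylinders. Similarly $|\cdot|_\sigma$ is the $H^\sigma$ norm on the dilated circle, and $H^\sigma_{ul}$ denotes the uniformly local spaces. The trace of $g$ at $\eta=\eta_*$, taken from the strip, is written $g_*$.

The dilation preserves the form of \eqref{PQ}--\eqref{jump}, with $Y/\ell$ in place of $Y$. All dilated derivatives of $\rho$ and $\chi/\ell$ are bounded in the strip uniformly in $t$, and $\chi_*/\ell\ge C^{-1}$. The dilated circle and strip have sizes bounded below. Hence the trace, lifting and Moser inequalities hold with constants independent of $t$, and so does the fact that $H^\sigma_{ul}$ multiplies $H^{\sigma'}$ when $0\le\sigma'\le\sigma$ and $\sigma$ exceeds half the dimension. Norms written as $C^j$, $H^j$ or $L^2$ are not dilated.

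We shall often use the following consequence of Plancherel's theorem:
\begin{equation}\label{orth}
U,U'\in L^2(\Omega),\quad\dv U=0,\quad\curl U'=0\quad\Longrightarrow\quad\int_\Omega U\cdot U'=0 .
\end{equation}

\begin{Lem}\label{divcurl}
Let $j\ge1$, and let $U$ be piecewise $H^j$ and continuous at $\eta_-$. With derivatives taken piecewise in the dilated variables,
\[
\|U\|_j\le C\Big(\|\dv U\|_{j-1}+\|\curl(\rho U)\|_{j-1}+\big|[U_2]\big|_{j-\frac12}+\big|[\rho U_1]\big|_{j-\frac12}+\|U\|_0\Big).
\]
For $t\ge1$, the last term can be replaced by $\|\langle U\rangle\|_0$, where $\langle\cdot\rangle$ is the mean in $\xi$.
\end{Lem}

\begin{proof}
After subtracting a lifting supported in $\eta\ge\eta_*$, we may assume that both jumps vanish. For $1\le i\le j$, the field $\partial_\xi^iU-(\partial_\xi^{i-1}\dv U)e_1$ is divergence free, and $\rho\,\partial_\xi^iU-(\partial_\xi^{i-1}\curl(\rho U))e_2$ is curl free. By \eqref{orth},
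\[
\|\partial_\xi^iU\|_0\le C\big(\|\dv U\|_{j-1}+\|\curl(\rho U)\|_{j-1}\big).
\]
The other derivatives are bounded inductively from $\partial_\eta U_2=\dv U-\partial_\xi U_1$ and $\partial_\eta(\rho U_1)=\rho\,\partial_\xi U_2-\curl(\rho U)$. The last assertion follows from the Poincar\'e inequality on $\T$.
\end{proof}

Let $t\ge1$. The linear part of \eqref{W}--\eqref{jump} defines an operator $\K$: for a function $g$ on the closed strip, $\K g\in L^2(\Omega)$ is the solution of
\begin{equation}\label{K}
\dv\K g=0,\qquad\curl(\rho\,\K g)=g_\xi\,d\rho .
\end{equation}
It commutes with $\partial_\xi$, and $\langle\K g\rangle=0$. Let $\|\cdot\|_c$ be the norm of $L^2(d\xi\,dc)$. By \eqref{deta},
\begin{equation}\label{cnorm}
\|g\|_c\le C\|g\|_0\le Ct^{1/2}\|g\|_c\qquad(t\ge1).
\end{equation}
The next lemma is the source of the exponent $\theta$.

\begin{Lem}\label{coercive}
For $t\ge1$ we have $\|\K g\|_0\le C(\|g\|_c+|g_*|_{1/2})$. Moreover, for every $\delta>0$ there are $\kappa,T_\delta>0$ and a positive measure $\omega$ on $I$, independent of $t$, such that $\|g\|_\omega^2:=\iint g^2d\xi\,d\omega$ is equivalent to $\|g\|_c^2+|g_*|_0^2$ and
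\begin{equation}\label{key}
\frac12\iint g\,(\K g)_2\,d\xi\,d\omega\le(\theta+\delta)\|g\|_\omega^2-\kappa|g_*|_{1/2}^2,\qquad t\ge T_\delta .
\end{equation}
\end{Lem}

\begin{proof}
For a small $\delta'>0$ put $w_\pm=\max\{\pm\rho_c,0\}+\delta'$ and
\[
\omega_+=w_+\,dc,\qquad\omega_-=w_-\,dc+(\rho_*-\rho_+)\delta_{c_*},\qquad\omega=\omega_++\omega_- .
\]
These measures are positive, and $d\rho=\omega_+-\omega_-$. Let $(\psi,\phi)_\rho=\int_\Omega\rho\nabla\psi\cdot\nabla\phi$, and define $\psi_\pm$ by
\begin{equation}\label{psi}
(\psi_\pm,\phi)_\rho=\iint g\,\phi_\xi\,d\xi\,d\omega_\pm\qquad\text{for all $\phi$ with }\nabla\phi\in L^2 .
\end{equation}
At $c=c_*$ the integral is the duality between $H^{1/2}$ and $H^{-1/2}$. With $\psi=\psi_+-\psi_-$ we have $\K g=(-\psi_\eta,\psi_\xi)$, which gives the first bound. Taking $\phi=\psi$ in \eqref{psi} and adding the two identities, we get
\[
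\iint g\,(\K g)_2\,d\xi\,d\omega=(\psi_++\psi_-,\psi_+-\psi_-)_\rho=\|\psi_+\|_\rho^2-\|\psi_-\|_\rho^2 .
\]
The Cauchy--Schwarz inequality, \eqref{deta} and \eqref{rho} give
\[
\frac12\|\psi_+\|^2_\rho\le\iint\frac{(c+1/t)w_+}{\rho}\,g^2\,d\xi\,d\omega_+\le\Big(\theta+\frac\delta2\Big)\|g\|_\omega^2
\]
if $\delta'$ is small and $t$ is large. Next, in the identity for $\psi_-$ let $\phi$ be the harmonic extension, to both sides of $\eta=\eta_*$, of the Hilbert transform of $g_*$. This yields $|g_*|^2_{1/2}\le C_1(\|\psi_-\|_\rho^2+\|g\|^2_\omega)$. Now \eqref{key} follows with $\kappa=\min\{1,\delta\}/(2C_1)$.
\end{proof}

\subsection{Stability of the velocity under perturbation of the level curves}
In this subsection $k\ge4$ is fixed, $\eps$ is sufficiently small depending on the orders of differentiation, and all constants are independent of $t$. The first lemma says that the velocity hardly feels the inner structure of a thin wave.

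\begin{Lem}\label{thin}
Let $0<t\le1$ and $j\ge0$. Suppose that $\varphi$ has norm at most $\eps$ in $C^{j+5}(\T)$, and that $u,\tilde u$ have norms at most $\eps$ in $C^{j+5}(\T\times I)$. Then $\|W[u]\|_{H^j_{ul}}+\|q[u]-1\|_{C^j(\T\times I)}\le C\eps$ and
\begin{equation}\label{thinlip}
\|q[u]-q[\tilde u]\|_{C^j(\T\times I)}\le Ct^{1/2}\|u-\tilde u\|_{C^{j+5}(\T\times I)} .
\end{equation}
\end{Lem}

For large times the displacement matters only where $\rho$ varies. Put
\[
\Sigma_j(g)=\|\rho_\eta g\|_j+|g_*|_{j+\frac12}.
\]

\begin{Lem}\label{large}
Let $t\ge1$ and $\|u\|_k+\|\varphi\|_{C^{k+5}}\le\eps$. Then for $3\le j\le k$,
\[
\|\K g\|_j\le C\Sigma_j(g)\ \text{ for every }g,\qquad\|W[u]-\K y\|_j\le C\eps\,\Sigma_j(y).
\]
In particular, $\|W[u]\|_3\le C\eps$ and $\|W[0]\|_k+\|q[0]-1\|_k\le C\|\varphi\|_{C^{k+5}}$.
\end{Lem}

We call $u^a$ a \emph{background of size $\eps$} if $\|\varphi\|_{C^{k+5}}\le\eps$ and one of the following holds: $t\le1$ and $\|u^a\|_{C^{k+5}(\T\times I)}\le\eps$, or $t\ge1$ and $u^a=0$. In both cases $\|W[u^a]\|_{H^k_{ul}}\le C\eps$. Define $\Lambda=\frac12a\chi_*|\partial_\xi|$. In the dilated variable, $\Lambda$ is $|\partial_\xi|$ times a number bounded above and below by positive constants.

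\begin{Prop}\label{lip}
Let $u^a$ be a background of size $\eps$, and let $u=u^a+h$, $\tilde u=u^a+\tilde h$ with $\|h\|_k,\|\tilde h\|_k\le\eps$. Suppose that either $j=k-1$, or $j=k$ and $\tilde h=0$. Then, with $g=u-\tilde u$,
\begin{align}
\|W[u]-W[\tilde u]\|_j&\le C\big(\|g\|_j+|g_*|_{j+\frac12}\big),\label{lip1}\\
\big|(q[u]-q[\tilde u])_*+\Lambda g_*\big|_{j-\frac12}&\le C\eps|g_*|_{j+\frac12}+C\|g\|_j .\label{lip2}
\end{align}
\end{Prop}

These three results are proved in the Appendix. The solution $V$ of \eqref{cyl} depends continuously in $L^2$ on the wave, under a.e.\ convergence of $s$. Together with the bounds above, this shows that $q[u(t)]$ is continuous in $(t,\xi,c)$ for the functions $u$ used below.

\section{The proof of Theorem \ref{mt}}

\subsection{Construction of the wave and its properties}
We begin with a time interval $[\tau,\tau']$, where $\tau'\le2\tau$ and either $\tau'\le1$ or $\tau\ge1$. On such an interval the norms of Section 2 are uniformly equivalent to those at time $\tau$. Put
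\[
\langle\!\langle h\rangle\!\rangle_j=\|h\|_j+|h_*|_j,\qquad
\mathcal N_j(h)=\sup_{[\tau,\tau']}\langle\!\langle h\rangle\!\rangle_j+\Big(\int_\tau^{\tau'}|h_*|^2_{j+\frac12}\frac{dt}t\Big)^{1/2}.
\]

\begin{Prop}\label{local}
For every $k\ge4$ there are $\eps_k>0$ and $C_k\ge1$, independent of $\tau,\tau'$, with the following properties. Let $u^a$ be a background of size $\eps_k$ on $[\tau,\tau']$, with residual $R=tu^a_t+u^a+1-q[u^a]$.
\begin{itemize}
\item[(i)] If $d:=\langle\!\langle h_0\rangle\!\rangle_k+\sup\|R\|_k\le\eps_k/C_k$, then \eqref{main} has a solution $u^a+h$ with $h(\tau)=h_0$ and $\mathcal N_k(h)\le C_kd$. Both $h$ and $h_*$ are continuous in time with values in $H^k$.
\item[(ii)] Any two solutions with $\mathcal N_k(h),\mathcal N_k(\tilde h)\le\eps_k$ satisfy $\mathcal N_{k-1}(h-\tilde h)\le C_k\langle\!\langle h(\tau)-\tilde h(\tau)\rangle\!\rangle_{k-1}$.
\end{itemize}
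\end{Prop}

\begin{proof}
We freeze $\ell$ and the norms at time $\tau$, and put $\sigma=\log(t/\tau)\in[0,\log2]$.

\noindent\textbf{Step 1.} Since $q=1+W_2-y_\xi W_1$ and $2e^{2y}y_\xi=(1-\chi)\varphi'+\chi u_\xi$, we can write
\begin{equation}\label{split}
q[u^a+h]-q[u^a]=G[h]-B[h]\,\ell h_\xi,\qquad B[h]=\frac{\chi}{2\ell}e^{-2y}W_1 .
\end{equation}
Here $G[h]$ is the difference of the values of $W_2-\frac12e^{-2y}W_1\big((1-\chi)\varphi'+\chi u^a_\xi\big)$ at $u^a+h$ and at $u^a$. We have $G[0]=0$ and $\|B[0]\|_{H^k_{ul}}\le C\eps_k$. By the product estimates, $B$ and $G$ satisfy the bound \eqref{lip1}. Put
\[
N[h]=(q[u^a+h]-q[u^a])_*+\Lambda h_* ,
\]
so that $N[0]=0$ and $N$ is controlled by \eqref{lip2}.

\noindent\textbf{Step 2.} We treat the shock as a separate unknown $b$. Let $L$ be a right inverse of the trace, bounded from $H^{j-1/2}$ to $H^j$ for $j=k-1,k$. Given $(h,b)$, set $\hat h=h+L(b-h_*)$ and define $(h',b')$ by the linear equations
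\begin{align}
\partial_\sigma h'+h'+B[\hat h]\,\ell h'_\xi&=G[\hat h]-R,&h'(\tau)&=h_0,\label{it1}\\
\partial_\sigma b'+b'+\Lambda b'&=N[\hat h]-R_*,&b'(\tau)&=(h_0)_* .\label{it2}
\end{align}
The transport in \eqref{it1} is tangential, so no boundary condition is needed. For $K\ge1$ let
\[
E_j(h,b)=\sup e^{-2K\sigma}\big(\|h\|_j^2+|b|_j^2\big)+\int e^{-2K\sigma}\big(K\|h\|_j^2+K|b|_j^2+|b|^2_{j+\frac12}\big)d\sigma .
\]
Suppose that $\sup(\|h\|_k+|b|_k)+(\int|b|_{k+1/2}^2d\sigma)^{1/2}\le\eps_k$. Then Proposition \ref{lip} applies to $\hat h$, and $\int\|B[\hat h]\|_{H^k_{ul}}d\sigma\le C$. The usual energy estimates bound $E_k(h',b')$ by
\[
Cd^2+C\int e^{-2K\sigma}\big(K^{-1}\|G[\hat h]\|_k^2+|N[\hat h]|^2_{k-\frac12}\big)d\sigma ,
\]
with $C$ independent of $K$. By \eqref{lip1} and \eqref{lip2} with $j=k$,
\begin{equation}\label{ball}
E_k(h',b')\le Cd^2+C(K^{-1}+\eps_k^2)E_k(h,b).
\end{equation}
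Fix $K$ large and $\eps_k$ small. Then the set $\{E_k\le2Cd^2\}$ is invariant, provided $d/\eps_k$ is so small that its elements satisfy the assumption above.

For two pairs in this set, the difference of the equations \eqref{it1} contains one more source term, the difference of the two coefficients $B$ multiplied by $\ell\tilde h'_\xi$. Since $\|\tilde h'\|_k\le1$ and $H^{k-1}$ is an algebra, this term also satisfies \eqref{lip1} with $j=k-1$. Therefore
\begin{equation}\label{contr}
E_{k-1}(h'-\tilde h',b'-\tilde b')\le C\langle\!\langle h_0-\tilde h_0\rangle\!\rangle^2_{k-1}+C(K^{-1}+\eps_k^2)E_{k-1}(h-\tilde h,b-\tilde b),
\end{equation}
where we allow different initial data. We may assume that $K$ and $\eps_k$ were chosen so that $C(K^{-1}+\eps_k^2)\le\frac12$ here as well. By weak compactness, the invariant set is complete for the distance $E_{k-1}^{1/2}$. So there is a fixed point $(h,b)$.

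\noindent\textbf{Step 3.} Since $\hat h_*=b$, \eqref{split} and \eqref{it2} give
\[
\partial_\sigma b+b+B[\hat h]_*\,\ell b_\xi=G[\hat h]_*-R_* .
\]
By \eqref{it1}, $h_*$ solves the same linear equation with the same data. Hence $b=h_*$ and $\hat h=h$, and $u^a+h$ solves \eqref{main}. Continuity in time follows from the linear equations \eqref{it1}--\eqref{it2}. This proves (i). Any solution as in (ii) gives a fixed point $(h,h_*)$ for which the proof of \eqref{contr} is valid, and (ii) follows.
\end{proof}

\begin{Prop}\label{start}
For every $k\ge4$ there is $m\ge k+5$ such that, if $\|\varphi\|_{C^m}$ is small, then \eqref{main} has a solution $u\in C((0,1];H^k(\T\times I))$ with
\[
\sup_{0<t\le1}\big(\|u\|_{H^k(\T\times I)}+\|W[u]\|_{L^\infty}+\|\nabla Y\|_{L^\infty}\big)+\langle\!\langle u(1)\rangle\!\rangle_k\le C\|\varphi\|_{C^m}.
\]
\end{Prop}

\begin{proof}
Choose an integer $M\ge k$ with $2^M\ge2C_k$. Put $n=2M+1$, $m=k+5n+5$ and $\eps=\|\varphi\|_{C^m}$. Define
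\[
u^0=0,\qquad u^{i+1}(t)=\frac1t\int_0^t\big(q[u^i](t')-1\big)\,dt' .
\]
By Lemma \ref{thin} and induction, for $1\le i\le n$,
\[
\|u^i(t)\|_{C^{m-5i}}\le C\eps,\qquad\|u^i(t)-u^{i-1}(t)\|_{C^{m-5i}}\le C\eps\,t^{(i-1)/2}.
\]
Thus $u^a:=u^n$ is a background of size $C\eps$. Its residual $R=q[u^{n-1}]-q[u^n]$ satisfies $\|R\|_{C^k}\le C\eps t^{n/2}$. For $t\le1$, \eqref{deta} gives
\begin{equation}\label{compare}
C^{-1}t^k\|g\|_{H^k(\T\times I)}\le\|g\|_k\le Ct^{-1/2}\|g\|_{H^k(\T\times I)} .
\end{equation}
Hence $\|R\|_k\le C_1\eps\tau^M$ on every interval $[\tau,2\tau]\subset(0,1]$.

Let $u^a+h^{(i)}$ be the solution which starts from $h^{(i)}=0$ at time $2^{-i}$. If $\langle\!\langle h^{(i)}(\tau)\rangle\!\rangle_k\le C_1\eps\tau^M$ at a dyadic time $\tau<1$, then Proposition \ref{local}(i) continues it to $[\tau,2\tau]$ with
\[
\mathcal N_k(h^{(i)})\le2C_kC_1\eps\tau^M\le C_1\eps(2\tau)^M .
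\]
So $h^{(i)}$ exists up to $t=1$ and obeys this bound on every dyadic interval. By Proposition \ref{local}(ii), on each dyadic interval in $[2^{-i},1]$,
\[
\mathcal N_{k-1}\big(h^{(i+1)}-h^{(i)}\big)\le C\eps\,C_k^i\,2^{-iM}\le C\eps\,2^{-i}.
\]
Thus $h^{(i)}$ converges to some $h$ with the same bounds, in particular $\langle\!\langle h(t)\rangle\!\rangle_k\le C\eps t^M$. By \eqref{lip1}, $u=u^a+h$ solves \eqref{main}. On each dyadic interval $h$ coincides, by (ii), with the solution given by (i), so it is continuous in $H^k$. The stated bounds follow from \eqref{compare}, \eqref{ygamma}, Lemma \ref{thin} and \eqref{lip1}.
\end{proof}

\subsection{Decay estimates for the perturbation}

\begin{Prop}\label{decay}
Let $k\ge4$ and $0<\beta<1-\theta$. There are $\eps_1>0$, $T_1\ge1$ and $C$ with the following property. Let $u$ solve \eqref{main} on $[T_1,T]$, with the regularity given by Proposition \ref{local} and $\|u\|_k+\|\varphi\|_{C^{k+5}}\le\eps_1$. Then on $[T_1,T]$,
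\[
\langle\!\langle u(t)\rangle\!\rangle_k+t^\beta\|W[u](t)\|_3\le Cd_1,\qquad d_1:=\langle\!\langle u(T_1)\rangle\!\rangle_k+\|\varphi\|_{C^{k+5}} .
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{coercive} with $\delta=(1-\theta-\beta)/4$. We take $T_1=\eps_1^{-2}\ge T_\delta$, where $\eps_1$ will be fixed in Step 3. Until then the constants do not depend on $\eps_1$. Put
\[
A_j^2=\sum_{i\le k-j}\|\partial_\xi^i\partial_\eta^ju\|_c^2,\qquad A^2=\sum_{j\le k}A_j^2,\qquad D=|u_*|_{k+\frac12},\qquad
e=\|\varphi\|_{C^{k+5}}\frac{\sqrt{1+\log t}}{t}.
\]

\noindent\textbf{Step 1.} We estimate the influence of the initial curve. By \eqref{deta}, $\rho_\eta$ and its $\eta$-derivatives are $O(c+1/t)$. Also $1-\chi$ and its $\eta$-derivatives are $O(1-\chi)$, and $(c+1/t)(1-\chi)=1/t$. Using \eqref{cnorm} and the bound on the width of the strip, we get
\begin{equation}\label{forget}
\begin{gathered}
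\Sigma_k(u)\le C(A+D),\qquad\Sigma_k\big((1-\chi)u\big)\le Ct^{-1/2}(A+D),\\
\Sigma_k\big((1-\chi)\varphi\big)\le Ce .
\end{gathered}
\end{equation}
The last inequality is our counterpart of the $O(1/t)$ estimate in \cite{HQWY}.

Now $y=\frac12\log(1+w)$, where $w=u+(1-\chi)(\varphi-u)$ satisfies $\|w\|_k\le C\eps_1$. By the product and Moser inequalities, $\Sigma_k(y-\frac12w)\le C\eps_1\Sigma_k(w)$. Since $t^{-1/2}\le\eps_1$, Lemma \ref{large} and \eqref{forget} yield
\begin{equation}\label{lin}
\|W-\tfrac12\K u\|_k\le Cr,\qquad\|W\|_k\le C(A+D+e),\qquad r:=\eps_1(A+D)+e .
\end{equation}
In the same way,
\begin{equation}\label{W3}
\|W\|_3\le C\big(A+|u_*|_k+e\big).
\end{equation}

\noindent\textbf{Step 2.} With $B=\frac12\chi e^{-2y}W_1$, equation \eqref{main} becomes
\begin{equation}\label{lineq}
tu_t+u+Bu_\xi=\tfrac12(\K u)_2+F,\qquad\|F\|_k\le Cr .
\end{equation}
Here $\|B\|_k\le C(A+D+e)$ and $\|B\|_{W^{1,\infty}}\le C\eps_1$. Let $u_{ij}=\partial_\xi^i\partial_\eta^ju$ with $i+j\le k$. By \eqref{deta}, the commutator of $t\partial_t$ and $\partial_\eta$ is $-(1-\chi)\partial_\eta$. Hence
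\begin{equation}\label{uij}
t\partial_tu_{ij}+\big(1+j(1-\chi)\big)u_{ij}+B\partial_\xi u_{ij}=\tfrac12\partial_\xi^i\partial_\eta^j(\K u)_2+F_{ij}+\sum_{l<j}O(1)\,u_{il}.
\end{equation}
The commutator with $B\partial_\xi$ is included in $F_{ij}$. Its norm is at most $C\|B\|_k\|u\|_k$, so $\|F_{ij}\|_0\le Cr$. On the shock, the Moser inequality gives
\begin{equation}\label{fr}
t\partial_tu_*+u_*=\tfrac12\big((\K u)_2\big)_*+F^\sharp,\qquad|F^\sharp|_{k-\frac12}\le Cr .
\end{equation}
The energy identities for \eqref{uij} and \eqref{fr} used below are justified by mollification in $\xi$.

\noindent\textbf{Step 3.} Let $\mathcal E_0=\sum_{i\le k}\|\partial_\xi^iu\|^2_\omega$. We use \eqref{uij} with $j=0$ for the absolutely continuous part of $\omega$, and \eqref{fr} for its atom. Then \eqref{key} gives, after decreasing $\kappa$,
\begin{equation}\label{E0}
\frac t2\,\mathcal E_0'\le(\theta-1+\delta)\mathcal E_0-\kappa D^2+Cr(A+D).
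\end{equation}
For $j\ge1$, note that $U=\K u$ satisfies, in the strip,
\[
\partial_\eta U_2=-\partial_\xi U_1,\qquad\partial_\eta(\rho U_1)=\rho\,\partial_\xi U_2-\rho_\eta u_\xi .
\]
So $j$ normal derivatives of $U$ involve at most $j-1$ normal derivatives of $u$. With the first bound in Lemma \ref{coercive}, this gives $\|\partial_\xi^i\partial_\eta^jU\|_c\le C(D+\sum_{l<j}A_l)$ for $i+j\le k$. From \eqref{uij} and Young's inequality,
\begin{equation}\label{Aj}
\frac t2\,(A_j^2)'\le(\delta-1)A_j^2+C\Big(D^2+\sum_{l<j}A_l^2\Big)+Cr(A+D).
\end{equation}
Put $\mathcal E=\mathcal E_0+\sum_{j=1}^k\mu^jA_j^2$. For a small fixed $\mu>0$, \eqref{E0} and \eqref{Aj} imply
\[
\frac t2\,\mathcal E'\le(\theta-1+2\delta)\mathcal E-\frac\kappa2D^2+Cr(A+D).
\]
The energy $\mathcal E$ is equivalent to $A^2+|u_*|_k^2$. We now fix $\eps_1$ so small that the last term is at most $\delta\mathcal E+\frac\kappa4D^2+Ce^2$, and that $\|B_\xi\|_{L^\infty}\le\frac14$. Since $\theta-1+3\delta=-\beta-\delta$,
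\[
\frac t2\,\mathcal E'+(\beta+\delta)\mathcal E+\frac\kappa4D^2\le Ce^2 .
\]
Multiply by $t^{2\beta-1}$ and integrate. Because $\beta<1$, we obtain
\begin{equation}\label{weighted}
t^{2\beta}\mathcal E(t)+\int_{T_1}^t\tau^{2\beta}\big(A^2+D^2\big)\frac{d\tau}\tau\le Cd_1^2 .
\end{equation}
With \eqref{W3}, this proves the bounds for $W$ and for $|u_*|_k$.

\noindent\textbf{Step 4.} It remains to bound $\|u\|_k$, which is not controlled by $A$ if $c_-=0$. We test \eqref{uij} against $u_{ij}\,d\xi\,d\eta$. The density $d\eta/dc$ satisfies $t\partial_t\log(d\eta/dc)=1-\chi\le1$, and $\|\K u\|_k\le C(A+D)$. Therefore
\[
t\frac d{dt}\|u_{ij}\|_0^2+\frac12\|u_{ij}\|_0^2\le C\big(A^2+D^2+e^2\big)+C\sum_{l<j}\|u_{il}\|_0^2 .
\]
By \eqref{weighted} and induction on $j$, we get $\sup\|u_{ij}\|_0^2+\int_{T_1}^T\|u_{ij}\|_0^2\,dt/t\le Cd_1^2$.
\end{proof}

\subsection{The proof of Theorem \ref{mt}}
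Let $C_4$ be the constant of Proposition \ref{local} for $k=4$. Choose an integer $n_0\ge2$ with $2^{(n_0-1)/2}>C_4$, and set $k_0=5n_0+7$. Let $k\ge k_0$, take $m$ from Proposition \ref{start}, and put $\eps=\|\varphi\|_{C^m}$.

\noindent\textbf{Existence.} Proposition \ref{start} gives a solution on $(0,1]$. For $t\ge1$ we use the background $u^a=0$, whose residual is $O(\eps)$ by Lemma \ref{large}. If $\eps$ is small, finitely many applications of Proposition \ref{local} continue the solution to $T_1$, with $\langle\!\langle u\rangle\!\rangle_k\le C\eps$ and hence $\|W\|_3\le C\eps$ on $[1,T_1]$.

Suppose that the solution exists on $[T_1,T]$ and satisfies the hypothesis of Proposition \ref{decay}. Then $\langle\!\langle u(T)\rangle\!\rangle_k\le C\eps$. Proposition \ref{local} continues it to $[T,2T]$ with $\langle\!\langle u\rangle\!\rangle_k\le C'\eps$, where $C'$ is independent of $T$. If $(C'+1)\eps\le\eps_1$, the hypothesis holds on $[T_1,2T]$. Hence the solution is global.

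For all $t>0$ we have $|\nabla Y|+|q-1|\le C\eps$. So $1+y_\eta>0$ and $q>0$, and $u$ defines a wave which is an entropy solution.

\noindent\textbf{Decay.} We have shown that $\|W\|_{L^\infty}\le C\eps(1+t)^{-\beta}$, and $|W|=2|x||v-v^R|$. Since $(tu)_t=q-1=O(|W|)$ and $\beta<1$, the same bound holds for $u$. This is \eqref{rate}. By \eqref{ansatz}, $|x|^2/t=c+O(t^{-\beta})$ on the level curve with label $c$, for $t\ge1$. The last assertion of the theorem follows because $S$ is Lipschitz on $(-\infty,c_*]$.

\noindent\textbf{Uniqueness.} Let $\tilde u$ be another wave solution satisfying \eqref{class}, with $\eps_*$ small and $\eps_0\ll\eps_*$. Both $u$ and $\tilde u$ are small in $C^{5n_0+5}$ for $t\le1$, and both satisfy $u=t^{-1}\int_0^t(q[u]-1)\,dt'$. Applying \eqref{thinlip} $n_0$ times gives $\|\tilde u-u\|_{C^5}\le C\eps_*t^{n_0/2}$. Thus $h=\tilde u-u$ satisfies $\mathcal N_4(h)\le C\eps_*\tau^{(n_0-1)/2}$ on each interval $[\tau,2\tau]\subset(0,1]$. Proposition \ref{local}(ii), with $k=4$ and background $u$, yields
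\[
\langle\!\langle h(t)\rangle\!\rangle_3\le C\,C_4^{\,i}\,(2^{-i}t)^{(n_0-1)/2}\longrightarrow0\qquad(i\to\infty).
\]
So $\tilde u=u$ on $(0,1]$. Finally, suppose that $\tilde u=u$ up to some time $\tau\ge1$. By continuity in $H^k$, both functions have $\mathcal N_4\le\eps_4$ on a short interval $[\tau,\tau']$. They agree there by Proposition \ref{local}(ii) with background $0$. Hence they agree for all times, and the proof is complete.\qed

\section{Appendix}
We prove Lemma \ref{thin}, Lemma \ref{large} and Proposition \ref{lip}. By approximation and weak lower semicontinuity, it is enough to consider smooth $u$, $\tilde u$ and $u^a$. The velocity then lies piecewise in $e_2+H^j$ for every $j$. Indeed, tangential difference quotients in \eqref{PQ} control the $\xi$-derivatives, as in the first proof below, and the equations give the $\eta$-derivatives. Quantities associated with $\tilde u$ carry a tilde.

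\begin{proof}[Proof of Lemma \ref{thin}]
Here we do not dilate. Let $Z=t\partial_\eta$, taken piecewise, which equals $2(1+ct)\partial_c$ in the strip. Put $d=\|u-\tilde u\|_{C^{j+5}}$. By \eqref{ygamma}, for $i+l\le j+4$,
\[
|\partial_\xi^iY|+|\partial_\xi^iZ^l\nabla Y|\le C\eps,\qquad|\partial_\xi^iZ^l\nabla(Y-\tilde Y)|\le Cd,\qquad|Z^l\rho|\le C,
\]
and $Y-\tilde Y$ is supported in a strip of width $Ct$.

Fix a smooth function $\rho_0(\eta)$ which equals $\rho$ for large $|\eta|$ and all $t\le1$. The field $P-e_2$ is divergence free and equals $W$, up to terms bilinear in $\nabla Y$ and $W$. The field $Q-\rho e_2-\nabla(\rho_0Y)$ is curl free. Up to such bilinear terms, it equals
\[
\rho W+(\rho-\rho_0)\nabla Y-\rho_0'Ye_2 ,
\]
and the last two terms are supported in a fixed compact set. Applying \eqref{orth} to the $\xi$-derivatives of these two fields, we get by induction
\[
\|\partial_\xi^iW\|_{L^2}\le C\eps,\qquad i\le j+4 .
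\]
On the whole cylinder,
\begin{equation}\label{ode}
\partial_\eta P_2=-\partial_\xi P_1,\qquad\partial_\eta Q_1=\partial_\xi Q_2 .
\end{equation}
On each band of unit width, $\sup|g|\le C\sum_{i,l\le1}\|\partial_\xi^i\partial_\eta^lg\|_{L^2}$. Hence $|\partial_\xi^i(P_2-1,Q_1)|\le C\eps$ for $i\le j+2$.

Now $V$, $P_1$ and $Q_2$ are smooth functions of $(P_2,Q_1,\nabla Y,\rho)$, and $V=e_2$ when $(P_2,Q_1,\nabla Y)=(1,0,0)$. So \eqref{ode} and induction on $l$ give
\[
|\partial_\xi^iZ^l(P_2-1,Q_1,W)|\le C\eps,\qquad i+l\le j+2 .
\]
Since $q=P_2$ in the strip, this proves the first assertion.

For the second, apply \eqref{orth} to the $\xi$-derivatives of $P-\tilde P$ and $Q-\tilde Q$. The source terms are products of $\nabla(Y-\tilde Y)$ and $\tilde V$. For $i\le j+2$, their $\partial_\xi^i$-derivatives have $L^2$ norm at most $Ct^{1/2}d$. The same bound follows for $\partial_\xi^i(W-\tilde W)$, $\partial_\xi^i(P-\tilde P)$ and $\partial_\xi^i(Q-\tilde Q)$. As before, \eqref{ode} gives
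\[
|\partial_\xi^i(P_2-\tilde P_2,Q_1-\tilde Q_1)|\le Ct^{1/2}d,\qquad i\le j .
\]
For $l\ge1$ and $i+l\le j$, multiply \eqref{ode} by $t$ and use induction on $l$. This bounds the derivatives $\partial_\xi^iZ^l$ of the same differences by $Ctd$, and \eqref{thinlip} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
The bound for $\K g$ follows from Lemma \ref{divcurl}, since $\langle\K g\rangle=0$. By \eqref{PQ}, the means $\langle P_2\rangle-1$ and $\langle Q_1\rangle$ are independent of $\eta$. They are also square integrable, so they vanish. That is,
\[
\langle W_2\rangle=\langle Y_\xi W_1\rangle,\qquad\langle W_1\rangle=-\langle Y_\xi W_2\rangle .
\]
We have $\|\nabla Y\|_{H^{k-1}_{ul}}\le C\eps$. Apply Lemma \ref{divcurl} to $W-\K y$, using \eqref{W}, \eqref{jump} and the Moser inequality on $\T$. This gives
\[
\|W-\K y\|_j\le C\eps\|W\|_j+C\|W\|_{L^\infty}|y_*|_{j+\frac12}.
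\]
Since $1-\chi=e^{-2\eta}$ and $\eta\ge0$ in the strip, $\|y\|_k\le C\eps$, and so $\Sigma_3(y)\le C\eps$. For $j=3$ the right-hand side is therefore at most $C\eps\|W\|_3$. Hence $\|W\|_{L^\infty}\le C\|W\|_3\le C\eps$. Inserting this bound proves the estimate for all $j$. For $u=0$ we have $\Sigma_k(y)\le C\|\varphi\|_{C^{k+5}}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
We work in the dilated variables, where $y$ and $Y$ stand for $y/\ell$ and $Y/\ell$. Put $U=W-\tilde W$ and $b=(y-\tilde y)_*$. From \eqref{y}, \eqref{ygamma} and the product and Moser inequalities,
\begin{equation}\label{geom}
\|\nabla Y\|_{H^{k-1}_{ul}}\le C\eps,\qquad\|Y-\tilde Y\|_j\le C\|g\|_j,\qquad\Big|b-\frac{\chi_*}{2\ell}g_*\Big|_{j+\frac12}\le C\eps|g_*|_{j+\frac12}.
\end{equation}
We treat three cases in this order: $j=k-1$ with $\tilde h=0$, then $j=k-1$ in general, and finally $j=k$ with $\tilde h=0$. In each case we know that
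\[
\|\tilde W\|_{H^j_{ul}}\le C\eps .
\]
This holds by the definition of a background in the first and third cases, and by the result of the first case in the second. In the third case we also know that $\|U\|_{L^\infty}\le C\eps$.

\noindent\textbf{Step 1.} Applying \eqref{orth} to $P-\tilde P$ and $Q-\tilde Q$ gives $\|U\|_0\le C\|\nabla(Y-\tilde Y)\|_0\le C\|g\|_j$. Subtract the equations \eqref{W} for $u$ and $\tilde u$. The first one becomes $\dv U=\{Y,U_1\}+\{Y-\tilde Y,\tilde W_1\}$, and the second is similar. Since $j-1\ge2$,
\[
\|\dv U\|_{j-1}+\|\curl(\rho U)\|_{j-1}\le C\eps\|U\|_j+C\|g\|_j .
\]
The differences of the quadratic terms in \eqref{jump} have the form $y_\xi U+b_\xi\tilde W$, with traces from either side. They satisfy
\begin{equation}\label{quad}
|y_\xi U|_{j-\frac12}+|b_\xi\tilde W|_{j-\frac12}\le C\eps\big(\|U\|_j+|b|_{j+\frac12}\big).
\end{equation}
For $j=k-1$ this holds because $(y_\xi)_*$ is small in $H^{k-3/2}_{ul}$. For $j=k$, write $y_\xi=\tilde y_\xi+b_\xi$. The first summand is smooth and small, and $b_\xi U$ is estimated by the Moser inequality.

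\noindent\textbf{Step 2.} We subtract the field of a flat shock. Define $\phi$ by its Fourier coefficients in $\xi$,
\[
\hat\phi(n,\eta)=i\,a\,\operatorname{sgn}(n)\,e^{-|n||\eta-\eta_*|}\,\hat b(n).
\]
Let $\zeta(\eta)$ be a cutoff of fixed width, equal to $1$ near $\eta_*$ and vanishing near $\eta_-$. Put $U^0=(-(\zeta\phi)_\eta,(\zeta\phi)_\xi)$. Then $\dv U^0=0$, and at $\eta=\eta_*$,
\[
U^0_2=-a|\partial_\xi|b,\qquad[U^0_2]=0,\qquad[\rho U^0_1]=a(\rho_*+\rho_+)b_\xi=(\rho_*-\rho_+)b_\xi .
\]
Since $\phi$ is harmonic on each side, $\curl(\rho U^0)$ contains only $\phi$ and its first derivatives. Thus
\[
\|U^0\|_j\le C|b|_{j+\frac12},\qquad\|U^0\|_0+\|\curl(\rho U^0)\|_{j-1}\le C|b|_{j-\frac12}\le C\|g\|_j .
\]
The linear term of \eqref{jump} cancels in the jumps of $U-U^0$. Lemma \ref{divcurl} and Step 1 give
\[
\|U-U^0\|_j\le C\eps\big(\|U\|_j+|b|_{j+\frac12}\big)+C\|g\|_j .
\]
For small $\eps$ we absorb $\|U\|_j$ and use \eqref{geom}. This proves \eqref{lip1}, and also
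\[
\|U-U^0\|_j\le C\eps|g_*|_{j+\frac12}+C\|g\|_j .
\]
Finally, $(q[u]-q[\tilde u])_*=(U_2-y_\xi U_1-b_\xi\tilde W_1)_*$. So \eqref{lip2} follows from the trace inequality, the formula for $U_2^0$, \eqref{quad} and \eqref{geom}.
\end{proof}

\end{document}
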